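\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vdet}{vdet}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
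\newcommand{\one}{\mathbf 1}

\begin{document}

\title{A noncommutative Lazard theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Zhang and Zhuang showed that the enveloping algebra of a
coassociative Lie algebra is a Hopf algebra exactly when it is
connected as a coalgebra. We prove this for every bialgebra structure
on the enveloping algebra of any Lie algebra over any field, and more
generally for every bialgebra whose underlying algebra is a filtered
deformation of a polynomial ring. In characteristic zero it follows
that connectedness of a Hopf algebra depends only on the underlying
algebra. We also answer questions of Brown--Gilmartin--Zhang and of
Zhou--Shen--Lu on Hopf algebras that are connected graded as algebras.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

We study Hopf algebras whose underlying algebra resembles a polynomial
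ring, with no assumption on the coproduct. The model is Lazard's
theorem \cite{La}: an algebraic group that is isomorphic to an affine
space as a variety is unipotent. Equivalently, every Hopf algebra
structure on $k[x_1,\dots,x_n]$ is \emph{connected}, meaning that its
coradical is $k$.

Throughout, $k$ is a field. It is arbitrary unless we say otherwise,
and all algebras and tensor products are over $k$.

Wang, Zhang and Zhuang proved a noncommutative result of this kind.
They consider the enveloping algebra $U(L)$ of a Lie algebra $L$ over
an algebraically closed field, with a bialgebra structure of the form
\begin{equation}
\label{E0}\tag{E0.0.1}
\Delta(a)=a\otimes 1+1\otimes a+\delta(a),\qquad
\delta(a)\in L\otimes L\qquad (a\in L).
\end{equation}
The pair $(L,\delta)$ is called a coassociative Lie algebra. Their main
theorem says that $U(L)$ is a Hopf algebra if and only if $\delta$ is
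locally conilpotent, and that this holds if and only if $U(L)$ is a
connected Hopf algebra \cite[Theorems 0.1 and 2.5]{WZZ}. We remove the
restriction \eqref{E0} and allow a much larger class of algebras.

\begin{theorem}[Theorem \ref{thm4.2}]
\label{thm0.1}
Let $H$ be a bialgebra. Suppose that the algebra $H$ has an exhaustive
filtration $k=F_0\subset F_1\subset\cdots$ satisfying one of the
following conditions.
\begin{enumerate}
\item[(P)] $\gr H$ is a commutative polynomial ring on a possibly
infinite set of homogeneous variables.
\item[(N)] $\gr H$ has finite global dimension, and all its tensor
powers are noetherian domains.
\end{enumerate}
Then $H$ is a Hopf algebra if and only if it is connected. In
particular, for every Lie algebra $\fg$, every Hopf algebra structure
on the algebra $U(\fg)$ is connected.
\end{theorem}

The filtration is not required to be compatible with the coproduct.
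The terminology is fixed in Section \ref{sec1}.

In characteristic zero every connected Hopf algebra has a filtration
of type (P), namely its coradical filtration \cite{Sw,Zh,ZSL}. Theorem
\ref{thm0.1} is the converse, so in this characteristic its hypothesis
on a Hopf algebra cannot be weakened.

\begin{theorem}[Theorem \ref{thm5.2}]
\label{thm0.2}
Suppose $\operatorname{char}k=0$. A Hopf algebra is connected if and
only if its underlying algebra has a filtration of type {\rm(P)}.
Consequently, a Hopf algebra that is isomorphic as an algebra to a
connected Hopf algebra is itself connected.
\end{theorem}

Brown, Gilmartin and Zhang asked whether, in characteristic zero, a
Hopf algebra of finite GK-dimension that is connected graded as an
algebra must be connected as a coalgebra \cite[Question 0.4]{BGZ}. They
record that this is so in the commutative and cocommutative cases.
Zhou, Shen and Lu asked the stronger question whether such a Hopf
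algebra is an iterated Hopf Ore extension in the sense of \cite{BOZZ};
see the introduction of \cite{ZSL}. They proved this when the coproduct
respects the grading \cite[Theorem B]{ZSL}. We know of no earlier
answer to either question. Both answers are positive, and the first
needs no finiteness assumption.

\begin{theorem}[Theorem \ref{thm5.5}]
\label{thm0.3}
Suppose $\operatorname{char}k=0$. Let $H$ be a Hopf algebra that is
connected graded as an algebra. Then $H$ is connected. If
$\GKdim H<\infty$, then $H$ is an iterated Hopf Ore extension
$k[x_1][x_2;\delta_2]\cdots[x_d;\delta_d]$.
\end{theorem}

Theorems \ref{thm0.2} and \ref{thm0.3} are false in positive
characteristic [Example \ref{ex6.3}].

The proof in \cite{WZZ} looks at the coefficient matrix $X$ of a
nontrivial simple comodule. Under \eqref{E0} the leading terms of its
entries are independent variables, so $X$ is not invertible. For a
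general coproduct leading terms do not suffice, as the coordinate ring
of $SL_2$ shows [Example \ref{ex6.2}]. We use algebraic $K$-theory
instead. Since $H$ has the same $K$-theory as $k$, an invertible $X$
lifts to an element $\xi$ of a Steinberg group that is still
multiplicative. The $N$-fold coproduct of $\xi$ is then both a word of
bounded length and a product of $N$ copies of $\xi$. Using degrees in
$H^{\otimes N}$, we attach to this element an alternating $N\times N$
matrix. The first description bounds its rank, and the second shows
that its rank grows linearly with $N$. Lazard's theorem is not used.

Several ingredients come from elsewhere. That representations of a
simply connected semisimple group give nontrivial classes in $K_1$ of
its coordinate ring is known from work of Levine \cite{Lev}. The
$K$-theory of noetherian filtered rings is due to Quillen \cite{Qu}.
The maximal valuations of determinants in Section \ref{sec3} were
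studied, over Laurent series fields, by Kamnitzer \cite{Kam} and Le
\cite{Le}. The cocycle that we build from them is a valuation-theoretic
form of the $K_2$-class of a triple of flags introduced by Fock and
Goncharov \cite{FG}.

Our method needs a degree function on the whole algebra, and it leaves
the following open.

\begin{question}
\label{que0.4}
Is every Hopf algebra structure on an iterated Ore extension
$k[x_1][x_2;\sigma_2,\delta_2]\cdots[x_n;\sigma_n,\delta_n]$ connected,
when the automorphisms $\sigma_i$ are arbitrary?
\end{question}

\section{Definitions}
\label{sec1}

This section fixes notation and recalls some standard facts. For Hopf
algebras we follow \cite{Mo}, and for GK-dimension \cite{KL}.

\begin{definition}
\label{def1.1}
A \emph{connected filtration} of an algebra $H$ is a chain of subspaces
$k=F_0\subset F_1\subset\cdots$ with union $H$ such that
$F_iF_j\subset F_{i+j}$. The $F_i$ may be infinite dimensional. The
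filtration is \emph{admissible} if $A:=\gr H$ satisfies condition (P)
or condition (N) of Theorem \ref{thm0.1}.
\end{definition}

\begin{example}
\label{ex1.2}
By the PBW theorem, the standard filtration of $U(\fg)$ is of type (P)
for every Lie algebra $\fg$. This includes all free algebras. Condition
(N) holds whenever $A$ is a graded iterated Ore extension of $k$, for
instance a quantum affine space, because the tensor powers of $A$ are
again iterated Ore extensions.
\end{example}

For $h\in H$ we write $h^{(i)}\in H^{\otimes N}$ for $h$ placed in the
$i$th tensor factor. Ring homomorphisms are applied to matrices entry
by entry.

\begin{definition}
\label{def1.3}
An $m\times m$ matrix $X$ over a bialgebra $H$, with $m\geq1$, is
\emph{multiplicative} if $\Delta(X)=X^{(1)}X^{(2)}$ and
$\epsilon(X)=I$.
\end{definition}

A right comodule $V$ with basis $v_1,\dots,v_m$ and coaction
$v_j\mapsto\sum_i v_i\otimes X_{ij}$ gives a multiplicative matrix $X$.
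The row vectors $y\in k^m$ with $yX=y$ are the comodule maps from $V$
to the trivial comodule $k$. If $H$ has an antipode $S$, then $X$ is
invertible with inverse $S(X)$. A bialgebra is connected if and only if
all its simple comodules are trivial.

\begin{definition}
\label{def1.4}
Let $\Gamma$ be a totally ordered abelian group. A \emph{valued
division algebra} is a division algebra $D$ with a homomorphism
$\nu:D^\times\to\Gamma$ such that $\nu(k^\times)=0$ and
$\nu(x+y)\leq\max\{\nu(x),\nu(y)\}$, where $\nu(0):=-\infty$. We put
$\cO=\{x\in D\mid\nu(x)\leq0\}$.
\end{definition}

Thus $\nu$ behaves like a degree. We always order $\Z^N$
lexicographically, with standard basis $e_1>\cdots>e_N>0$, and we put
$\Gamma_i=\Z e_1+\cdots+\Z e_i$.

For a ring $R$ and $n\geq3$, the Steinberg group $\St_n(R)$ has
generators $x_{ij}(a)$, for $i\neq j$ and $a\in R$, subject to the
Steinberg relations. These include $x_{ij}(a)^{-1}=x_{ij}(-a)$ and
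$x_{ij}(a)=[x_{il}(a),x_{lj}(1)]$ for distinct $i,j,l$. The
homomorphism $\St_n(R)\to\GL_n(R)$, written $\xi\mapsto\bar\xi$, sends
$x_{ij}(a)$ to the corresponding elementary matrix. Passing to direct
limits over $n$ gives the exact sequence
$$1\to K_2(R)\to\St(R)\to\GL(R)\to K_1(R)\to1.$$
For $n\geq5$ every central extension of $\St_n(R)$ splits; see
\cite[\S5]{Mi} or \cite[III.5.5.1]{We}.

\section{Results on filtered algebras}
\label{sec2}

An admissible filtration is used in two ways: it determines the
$K$-theory of $H$, and it puts a valuation on $H^{\otimes N}$.

When $\gr H$ is noetherian, the first result is Quillen's
\cite[\S6, Theorem 7]{Qu}. For infinitely many variables the Rees ring
need not be coherent, so we supply a proof. The theorem of the heart is
used in a similar way in \cite{BL}.

\begin{proposition}
\label{prop2.1}
If $H$ has an admissible filtration, then the maps $K_i(k)\to K_i(H)$
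and $K_i(k)\to K_i(H\otimes H)$ are surjective for all $i\geq1$.
\end{proposition}

\begin{proof}
The tensor product filtration of $H\otimes H$ is admissible. In case
(N) this is because the global dimension of a connected graded algebra
is the projective dimension of $k$. So it suffices to treat $H$.

All modules in this proof are graded right modules, except those over
$H$. The finitely presented $A$-modules form an abelian category
$\cM_1$, and each has a finite resolution by finitely generated free
modules. This is clear in case (N). In case (P), any finite
presentation involves only finitely many variables, and $A$ is free
over the subring that they generate.

Let $R=\bigoplus_n F_nt^n$ be the Rees ring. Then $R/tR=A$, and graded
$R[t^{-1}]$-modules are the same as $H$-modules. Let $\cM$ be the
category of finitely presented $R$-modules killed by a power of $t$.
Recall that a module is \emph{coherent} if it is finitely generated and
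its finitely generated submodules are finitely presented. Over any
ring, coherent modules are closed under kernels, cokernels and
extensions. Since $A=R/tR$ is finitely presented over $R$, the objects
of $\cM_1$ are coherent over $R$. Hence so are the modules $R/t^nR$,
and so are all objects of $\cM$. Thus $\cM$ is abelian and closed under
extensions, and the $t$-adic filtration of an object of $\cM$ has
factors in $\cM_1$. The resolution
\begin{equation}
\label{E2.1.1}\tag{E2.1.1}
0\to R(-1)\xrightarrow{\;t\;}R\to A\to0
\end{equation}
now shows that every object of $\cM$ is perfect over $R$.

Let $\cP$ be the stable $\infty$-category of perfect complexes of
graded $R$-modules, and let $\cP_t$ consist of those that become
acyclic when $t$ is inverted. For $P,P'\in\cP$, in the derived
categories,
$$\Hom(P'[t^{-1}],P[t^{-1}])=\varinjlim_n\Hom(P',P(n)),$$
the transition maps being multiplication by $t$. This has two
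consequences.

First, the maps $t^n:P\to P(n)$ are cofinal among the maps out of $P$
with cone in $\cP_t$. So $\cP/\cP_t$ embeds fully faithfully in the
perfect complexes over $H$, and its image generates them up to direct
summands. The localization and cofinality theorems (\cite[\S1]{TT},
\cite[\S3.2]{Sc}) give, for $i\geq1$, an exact sequence
\begin{equation}
\label{E2.1.2}\tag{E2.1.2}
K_i(\cP)\to K_i(H)\to K_{i-1}(\cP_t)\to K_{i-1}(\cP).
\end{equation}

Second, let $P\in\cP_t$ be represented by a bounded complex of finitely
generated free modules. Then some $t^n:P\to P(n)$ is null-homotopic, so
$P$ is a direct summand of $P/t^nP$ in the derived category. Therefore
the homology of $P$ lies in $\cM$. Conversely, every bounded complex
with homology in $\cM$ belongs to $\cP_t$. Hence $\cP_t$ has a bounded
$t$-structure with heart $\cM$. By the theorem of the heart
\cite{Ba}, such a category has the same connective $K$-theory as its
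heart. Quillen's d\'evissage and resolution theorems \cite{Qu} then
give
$$K_j(\cP_t)\cong K_j(\cM)\cong K_j(\cM_1)\cong K_j^{\gr}(A),$$
where $K^{\gr}$ is the $K$-theory of finitely generated graded
projective modules. Also $K_j(\cP)=K_j^{\gr}(R)$.

For any connected graded algebra, $K_j^{\gr}$ is
$K_j(k)\otimes_\Z\Z[q^{\pm1}]$, where $q$ acts by shifting degrees
\cite[Proposition, p.~107]{Qu}. By \eqref{E2.1.1} and additivity, the
last map of \eqref{E2.1.2} is multiplication by $1-q$, which is
injective. So the first map is onto. All shifts of $R$ are sent to $H$,
so its image is the image of $K_i(k)$.
\end{proof}

Let $\Delta_N:H\to H^{\otimes N}$ denote the iterated coproduct.

\begin{lemma}
\label{lem2.2}
Let $H$ be a bialgebra with an admissible filtration, and let
$X\in\GL_m(H)$ be multiplicative. Then there are $n\geq\max\{m,5\}$ and
$\xi\in\St_n(H)$ such that $\bar\xi=X\oplus I_{n-m}$ and
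\begin{equation}
\label{E2.2.1}\tag{E2.2.1}
\Delta_N(\xi)=\xi^{(1)}\xi^{(2)}\cdots\xi^{(N)}
\quad\text{in }\St_n(H^{\otimes N}),\quad\text{for all }N\geq2.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{prop2.1}, the counit induces isomorphisms
$K_1(H)\to K_1(k)$ and $K_2(H\otimes H)\to K_2(k)$. Since
$\epsilon(X)=I$, the class of $X$ in $K_1(H)$ is trivial, so $X$ lifts
to some $\xi\in\St(H)$. The element $\epsilon(\xi)$ lies in $K_2(k)$.
Multiplying $\xi$ by its inverse, we may assume that $\epsilon(\xi)=1$.
Now $\Delta(\xi)^{-1}\xi^{(1)}\xi^{(2)}$ lies in $K_2(H\otimes H)$ and
is killed by $\epsilon\otimes\epsilon$, so it is trivial. For $n$ large
we may take $\xi\in\St_n(H)$, with $\Delta(\xi)=\xi^{(1)}\xi^{(2)}$
holding in $\St_n(H\otimes H)$. Applying the ring homomorphism
$\Delta_{N-1}\otimes\mathrm{id}$ gives \eqref{E2.2.1} by induction,
with the same $n$.
\end{proof}

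Fix a basis $\mathcal B$ of $H$ that contains $1$ and contains a basis
of each $F_j$. The \emph{multidegree} of a basis tensor
$b_1\otimes\cdots\otimes b_N$ is $\sum_i(\deg b_i)e_i\in\Z^N$.

\begin{proposition}
\label{prop2.3}
Let $H$ have an admissible filtration and let $N\geq1$. Then
$H^{\otimes N}$ is a subalgebra of a valued division algebra $(D,\nu)$,
with values in $\Z^N$, that has the following properties.
\begin{enumerate}
\item[(a)] For $0\neq h\in H^{\otimes N}$, the value $\nu(h)$ is the
largest multidegree of a basis tensor occurring in $h$.
\item[(b)] For each $i$, the factors $H^{(1)},\dots,H^{(i)}$ lie in a
division subalgebra with values in $\Gamma_i$.
\item[(c)] For each $i$, the factor $H^{(i)}$ lies in a division
subalgebra with values in $\Z e_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Case (N). Define $\nu$ on $H^{\otimes N}$ by (a). This gives a
$\Z^N$-filtration whose associated graded ring is the domain
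$A^{\otimes N}$, so $\nu$ is a valuation. The ring $H^{\otimes N}$ is
noetherian because $A^{\otimes N}$ is. So $\nu$ extends to its division
ring of fractions $D$. For (b) and (c), take the rings of fractions of
the relevant subalgebras.

Case (P). We iterate Cohn's embedding theorem \cite{Co}, in the form of
algebraic microlocalization \cite{AVV}. We recall the construction
because we need its naturality.

Let $(E,\nu)$ be a valued division algebra with values in $\Gamma$.
Filter $H\otimes E$ by the subspaces $F_j\otimes E$, and let $R$ be the
Rees ring. Then $R/tR=A\otimes E$ is a polynomial ring over $E$, hence
an Ore domain. Let $\Sigma$ be the set of homogeneous elements of $R$
not divisible by $t$. Its image in $R/t^jR$ consists of regular
elements, and it is an Ore set by induction on $j$. Indeed, let $r$ be
homogeneous and $s\in\Sigma$. If $rs_1=sr_1+tr'$ and
$r's_2\equiv sr_2\pmod{t^{j-1}}$ with $s_1,s_2\in\Sigma$, then
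$rs_1s_2\equiv s(r_1s_2+tr_2)\pmod{t^j}$; the other side is symmetric.

Let $Q_j=(R/t^jR)\Sigma^{-1}$, and let $Q$ be the inverse limit of the
$Q_j$ as graded rings. Then $t$ is regular in $Q$, we have $Q/tQ=Q_1$,
and every nonzero homogeneous element of $Q$ is a unit times a power of
$t$. So $\cF(E):=Q[t^{-1}]_0$ is a filtered division algebra containing
$H\otimes E$. Its associated graded ring is $Q_1$, the graded ring of
fractions of $A\otimes E$.

By Gauss's lemma, the maximum of $\nu$ over the coefficients of a
polynomial is a valuation on $A\otimes E$. It extends to fractions, and
we denote it by $\nu$ again. For $0\neq x\in\cF(E)$ with leading term
$\sigma(x)\in Q_1$, put
$$\nu'(x)=\bigl(\deg x,\ \nu(\sigma(x))\bigr)\in\Z\times\Gamma.$$
This is a valuation for the lexicographic order. It takes its values in
$\Z\times\nu(E^\times)$, and on $H\otimes E$ it is given by
\begin{equation}
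\label{E2.3.1}\tag{E2.3.1}
\nu'\Bigl(\sum_{b\in\mathcal B}b\otimes c_b\Bigr)
=\max_{c_b\neq0}\,(\deg b,\nu(c_b)).
\end{equation}
By the universal property of localization, an inclusion $E\subset E'$
of valued division algebras induces an inclusion
$\cF(E)\subset\cF(E')$ of valued division algebras.

Now put $D=\cF^N(k)$. It contains $H\otimes\cF^{N-1}(k)$, and so it
contains $H^{\otimes N}$. Part (a) follows from \eqref{E2.3.1}. For
(b), use $\cF^i(k)\subset\cF^i(\cF^{N-i}(k))=D$. For (c), use
$\cF(k)\subset\cF(\cF^{N-i}(k))\subset D$.
\end{proof}

\section{A cocycle over valued division algebras}
\label{sec3}

In this section $k$ is infinite, $(D,\nu)$ is a valued division algebra
with values in $\Gamma=\Z^N$, and $n\geq2$. We regard $D^n$ as a right
vector space of columns.

Composing the Dieudonn\'e determinant with $\nu$ gives a homomorphism
$\vdet:\GL_n(D)\to\Gamma$. It vanishes on elementary and permutation
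matrices, and it sends a diagonal matrix to the sum of the values of
its entries. Put $\vdet=-\infty$ on singular matrices. If all columns
but one are fixed, then as a function of the remaining column $y$,
\begin{equation}
\label{E3.0.1}\tag{E3.0.1}
\vdet(\dots,y,\dots)=\gamma+\nu(\lambda(y))
\end{equation}
for some $\gamma\in\Gamma$ and some linear form $\lambda:D^n\to D$.
Indeed, if the fixed columns are dependent we take $\lambda=0$, and
otherwise a left multiplication turns them into standard basis vectors.

Let $g_0,\dots,g_r\in\GL_n(D)$. For
$\ba=(a_0,\dots,a_r)\in\mathbb N^{r+1}$ with $|\ba|:=\sum a_j=n$, define
$$f(\ba)=f_{g_0,\dots,g_r}(\ba)=\max\,\vdet(y_1,\dots,y_n),$$
where the first $a_0$ columns range over $g_0\cO^n$, the next $a_1$
over $g_1\cO^n$, and so on. By \eqref{E3.0.1} the maximum exists and is
attained on columns of the matrices $g_j$. It is finite, because such
columns can be chosen linearly independent. Replacing every $g_j$ by
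$gg_j$ adds the constant $\vdet(g)$ to $f$. We write $\one_j$ for the
$j$th unit vector of $\mathbb N^{r+1}$.

\begin{lemma}
\label{lem3.1}
Let $r=3$ and $|\bb|=n-2$, and put $p_{ij}=f(\bb+\one_i+\one_j)$ for
$i\neq j$. Then at least two of
$$p_{01}+p_{23},\qquad p_{02}+p_{13},\qquad p_{03}+p_{12}$$
are equal.
\end{lemma}

\begin{proof}
Let $U_j$ be the $k$-span of the columns of $g_j$. We first find
vectors $y_{j,s}\in U_j$, for $0\leq j\leq3$ and $1\leq s\leq n$, such
that
\begin{equation}
\label{E3.1.1}\tag{E3.1.1}
f(\ba)=\vdet(y_{j,s}\mid s\leq a_j)\quad\text{whenever }|\ba|=n.
\end{equation}
Choose them one at a time, keeping the following property: for each
$\ba$, the slots not yet chosen can be filled from the corresponding
spaces $U_j$ so that \eqref{E3.1.1} holds. This is true at the start.
Suppose that $y_{j,s}$ is next. For each $\ba$ with $a_j\geq s$, fix
such a filling and let the vector in slot $(j,s)$ vary over $U_j$. By
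\eqref{E3.0.1}, the vectors that give a value less than $f(\ba)$ form a
proper $k$-subspace. Since $k$ is infinite, we can choose $y_{j,s}$
outside these finitely many subspaces.

Let $Y$ be the list of the $n-2$ vectors $y_{j,s}$ with $s\leq b_j$,
and let $z_j=y_{j,b_j+1}$. Then $p_{ij}=\vdet(Y,z_i,z_j)$. A left
multiplication shifts all $p_{ij}$ by the same amount, so we may assume
that $(Y,z_0,z_1)$ is the identity matrix. Let $(a,c)$ and $(b,d)$ be
the last two coordinates of $z_2$ and $z_3$ respectively. They are
nonzero because the $p_{ij}$ are finite. The three sums are
$$\nu(a)+\nu(d-ca^{-1}b),\qquad \nu(a)+\nu(ca^{-1}b),\qquad
\nu(a)+\nu(d).$$
If the last two differ, then the first equals the larger of them.
\end{proof}

For $x,y,z\in\Gamma$, put
$$T(x,y,z)=x\wedge y+y\wedge z+z\wedge x=(y-x)\wedge(z-y)
\in\Lambda^2\Gamma.$$
This is unchanged when a constant is added to $x,y,z$, and it vanishes
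when two of them coincide. With $f=f_{g_0,g_1,g_2}$, define
$$W(g_0,g_1,g_2)=\sum_{|\ba|=n-1}
T\bigl(f(\ba+\one_0),f(\ba+\one_1),f(\ba+\one_2)\bigr),$$
and put $\omega(g,h)=W(I,g,gh)$.

\begin{proposition}
\label{prop3.2}
The function $\omega$ is a normalized $2$-cocycle on $\GL_n(D)$ with
values in the trivial module $\Lambda^2\Gamma$.
\end{proposition}

\begin{proof}
The function $W$ is invariant under simultaneous left multiplication,
and $W(I,I,I)=0$. So it suffices to prove that $\sum_j(-1)^jW_j=0$,
where $W_j$ is the value of $W$ on $(g_0,g_1,g_2,g_3)$ with $g_j$
omitted.

Let $f=f_{g_0,g_1,g_2,g_3}$. For $|\ba|=n-1$, let $T_j(\ba)$ be the
value of $T$ on the triple $(f(\ba+\one_i))_{i\neq j}$. Then $W_j$ is
the sum of the $T_j(\ba)$ with $a_j=0$, that is,
$$W_j=\sum_{|\ba|=n-1}T_j(\ba)-\sum_{|\bb|=n-2}T_j(\bb+\one_j).$$
Since $T$ is the simplicial coboundary of $(x,y)\mapsto x\wedge y$, we
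have $\sum_j(-1)^jT_j(\ba)=0$ for every $\ba$. For a fixed $\bb$, in
the notation of Lemma \ref{lem3.1},
$$\begin{aligned}
\sum_j(-1)^jT_j(\bb+\one_j)
&=T(p_{01},p_{02},p_{03})-T(p_{01},p_{12},p_{13})\\
&\qquad+T(p_{02},p_{12},p_{23})-T(p_{03},p_{13},p_{23})\\
&=T(p_{01}+p_{23},\ p_{02}+p_{13},\ p_{03}+p_{12}),
\end{aligned}$$
as both sides expand to the same twelve terms. This is zero by Lemma
\ref{lem3.1}.
\end{proof}

We identify $\Lambda^2\Gamma$ with the alternating $N\times N$ integer
matrices, so that $e_j\wedge e_i$ has entry $1$ in position $(j,i)$ and
$-1$ in position $(i,j)$. Each $\omega(g,h)$ is a sum of $n(n+1)/2$
elements of the form $x\wedge y$. Hence
\begin{equation}
\label{E3.2.1}\tag{E3.2.1}
\rank\omega(g,h)\leq n(n+1).
\end{equation}

\begin{lemma}
\label{lem3.3}
Let $n\geq5$. There is a function $\Phi:\St_n(D)\to\Lambda^2\Gamma$
with the following properties.
\begin{enumerate}
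\item[(a)] $\Phi(\xi\eta)=\Phi(\xi)+\Phi(\eta)+\omega(\bar\xi,\bar\eta)$.
\item[(b)] If $\xi$ is a product of $\ell$ generators $x_{ij}(a)$, then
$\rank\Phi(\xi)\leq6\ell n(n+1)$.
\item[(c)] If all the elements $a$ in {\rm(b)} lie in a division
subalgebra $E$ with $\nu(E^\times)$ cyclic, then $\Phi(\xi)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product $(g,x)(h,y)=(gh,x+y+\omega(g,h))$ makes
$\GL_n(D)\times\Lambda^2\Gamma$ a central extension of $\GL_n(D)$. Its
pullback to $\St_n(D)$ splits. So there is a homomorphism of the form
$\xi\mapsto(\bar\xi,\Phi(\xi))$, and this is (a).

Commutators in a central extension do not depend on the choice of
lifts. Hence the image of $x_{ij}(a)=[x_{il}(a),x_{lj}(1)]$ is the
commutator of $(\overline{x_{il}(a)},0)$ and
$(\overline{x_{lj}(1)},0)$. The image of $\xi$ is therefore a product
of $2\ell$ elements $(g,0)$ and $2\ell$ elements
$(g,0)^{-1}=(g^{-1},-\omega(g,g^{-1}))$. Multiplying out expresses
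$\Phi(\xi)$ as a sum of at most $6\ell$ terms $\pm\omega(g,h)$. Part
(b) now follows from \eqref{E3.2.1}. In case (c), all these $g,h$ lie
in $\GL_n(E)$. Then $f_{I,g,gh}$ takes values in a cyclic group, and so
$\omega(g,h)=0$.
\end{proof}

For $g\in\GL_n(D)$ and $0\leq s\leq n$, put
$\alpha_s(g)=f_{I,g}(n-s,s)$. Then $\alpha_0(g)=0$ and $\alpha_s(I)=0$,
and $\alpha_1(g)$ is the largest value of an entry of $g$.

\begin{lemma}
\label{lem3.4}
Let $E\subset D$ be a division subalgebra with values in $\Gamma_i$,
and let $g,h\in\GL_n(E)$. Suppose that the nonzero entries of $h$ and
$h^{-1}$ have values in $\Z e_i$. Then
$\alpha_s(gh)-\alpha_s(g)\in\Z e_i$ for all $s$, and
$$\omega(g,h)=\sum_{s=1}^n\bigl(\alpha_s(g)-\alpha_{s-1}(g)\bigr)\wedge
\bigl(\alpha_s(gh)-\alpha_s(g)\bigr).$$
\end{lemma}

\begin{proof}
Let $f=f_{I,g,gh}$; it takes values in $\Gamma_i$. Among $1$ and the
entries of $h^{\pm1}$, let $\tau$ be an element of largest value. Then
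$gh\cO^n\subset g\cO^n\tau$ and $g\cO^n\subset gh\cO^n\tau$. Therefore
$$-c\,\nu(\tau)\leq f(a,b,c)-f(a,b+c,0)\leq c\,\nu(\tau).$$
An element of $\Gamma_i$ that lies between two multiples of $e_i$ is a
multiple of $e_i$. Hence
\begin{equation}
\label{E3.4.1}\tag{E3.4.1}
f(a,b,c)\equiv\alpha_{b+c}(g)\pmod{\Z e_i}.
\end{equation}
Taking $b=0$ gives the first assertion.

Consider the summand of $W(I,g,gh)$ indexed by $(n-s,b,c)$, where
$b+c=s-1$. It is $(y-x)\wedge(z-y)$, with
$$x=f(n-s+1,b,c),\quad y=f(n-s,b+1,c),\quad z=f(n-s,b,c+1).$$
By \eqref{E3.4.1}, $z-y\in\Z e_i$ and
$y-x\equiv\alpha_s(g)-\alpha_{s-1}(g)\pmod{\Z e_i}$. So the summand is
$(\alpha_s(g)-\alpha_{s-1}(g))\wedge(z-y)$. As $c$ runs from $0$ to
$s-1$, the differences $z-y$ add up to
$f(n-s,0,s)-f(n-s,s,0)=\alpha_s(gh)-\alpha_s(g)$. The formula follows.
\end{proof}

\section{Results on bialgebras}
\label{sec4}

We now combine the two previous sections to prove Theorem
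\ref{thm0.1}.

\begin{theorem}
\label{thm4.1}
Let $H$ be a bialgebra whose underlying algebra has an admissible
filtration, and let $X\in\GL_m(H)$ be multiplicative. Then $yX=y$ for
some nonzero row vector $y\in k^m$.
\end{theorem}

\begin{proof}
Extending scalars to a rational function field in one variable
preserves admissibility. It does not affect the conclusion, which
concerns a system of linear equations over $k$. So we may assume that
$k$ is infinite. Suppose that no such $y$ exists.

Choose $n$ and $\xi$ as in Lemma \ref{lem2.2}, and write $\xi$ as a
product of $\ell$ generators. Let $N>n+6\ell n(n+1)$. Embed
$H^{\otimes N}$ in $(D,\nu)$ as in Proposition \ref{prop2.3}, and put
$$\Omega=\Phi(\Delta_N(\xi)).$$
The element $\Delta_N(\xi)$ is also a product of $\ell$ generators, so
by Lemma \ref{lem3.3}(b),
\begin{equation}
\label{E4.1.1}\tag{E4.1.1}
\rank\Omega\leq6\ell n(n+1).
\end{equation}

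Step 1: We compute $\Omega$. Let $Y=X\oplus I_{n-m}$, and put $P_0=I$
and $P_i=Y^{(1)}\cdots Y^{(i)}$. By Proposition \ref{prop2.3}(c) and
Lemma \ref{lem3.3}(c), $\Phi(\xi^{(i)})=0$ for every $i$. So
\eqref{E2.2.1} and Lemma \ref{lem3.3}(a) give
$$\Omega=\sum_{i=1}^N\omega(P_{i-1},Y^{(i)}).$$
By Proposition \ref{prop2.3}(b,c), Lemma \ref{lem3.4} applies to
$g=P_{i-1}$ and $h=Y^{(i)}$. Thus there are vectors
$u_j=(u_{j,1},\dots,u_{j,n})\in\Z^n$ such that
$$\alpha_s(P_i)=\sum_{j\leq i}u_{j,s}\,e_j\qquad\text{for all $i$ and $s$}.$$
Define a bilinear form on $\Z^n$ by
$B(v,w)=\sum_{s=1}^n(v_s-v_{s-1})w_s$, where $v_0=0$. The formula of
Lemma \ref{lem3.4} now reads
\begin{equation}
\label{E4.1.2}\tag{E4.1.2}
\Omega=\sum_{j<i}B(u_j,u_i)\,e_j\wedge e_i.
\end{equation}

Step 2: We show that every $u_i$ is nonzero. Write
$$X^{(1)}\cdots X^{(i-1)}=\sum_wC_w\,w,$$
where $w$ runs over the basis tensors of $H^{\otimes(i-1)}$ and
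$C_w\in M_m(k)$. For $i=1$ this is the single term $I$. Nonzero
elements of $H^{\otimes N}$ have value at least $0$, so the identity
block of $P_{i-1}$ does not affect $\alpha_1$. By Proposition
\ref{prop2.3}(a), there is a $w$ with $C_w\neq0$ and
$\nu(w)=\alpha_1(P_{i-1})$. The coefficient of this $w$ in
$X^{(1)}\cdots X^{(i)}$ is the matrix $C_wX$ over $H$.

If all entries of $C_wX$ were in $F_0=k$, then applying $\epsilon$
would give $C_wX=C_w$. A nonzero row of $C_w$ would then contradict our
assumption. So some entry of $C_wX$ has positive degree, and
$\alpha_1(P_i)\geq\alpha_1(P_{i-1})+e_i$. This means that
$u_{i,1}\geq1$.

Step 3: We bound the rank from below. We have
$$2B(v,v)=v_n^2+\sum_{s=1}^n(v_s-v_{s-1})^2,$$
so $B(u_i,u_i)>0$ by Step 2. Let $G$ be the $N\times N$ matrix with
entries $G_{ij}=B(u_j,u_i)$; its rank is at most $n$. By
\eqref{E4.1.2}, $\Omega+G$ is upper triangular with diagonal entries
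$B(u_i,u_i)$, so it has rank $N$. Hence $\rank\Omega\geq N-n$. This
contradicts \eqref{E4.1.1} and the choice of $N$.
\end{proof}

\begin{theorem}
\label{thm4.2}
Let $H$ be a bialgebra whose underlying algebra has an admissible
filtration. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $H$ is connected;
\item[(b)] $H$ is a Hopf algebra;
\item[(c)] every multiplicative matrix over $H$ is invertible.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b). Every connected bialgebra has an antipode
\cite[Lemma 5.2.10]{Mo}.

(b) $\Rightarrow$ (c). The inverse of $X$ is $S(X)$.

(c) $\Rightarrow$ (a). Let $V$ be a simple comodule. It is finite
dimensional, and Theorem \ref{thm4.1} gives a nonzero comodule map
$V\to k$. Hence $V$ is trivial.
\end{proof}

\begin{corollary}
\label{cor4.3}
Let $\fg$ be a Lie algebra of any dimension over any field. A bialgebra
structure on the algebra $U(\fg)$ has an antipode if and only if it is
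connected.
\end{corollary}

For coproducts of the form \eqref{E0}, connectedness amounts to local
conilpotency of $\delta$; see Lemma 2.4 and the implication
(a) $\Rightarrow$ (b) of Theorem 2.5 in \cite{WZZ}. So Corollary
\ref{cor4.3} contains \cite[Theorem 0.1]{WZZ}. For $\fg$ abelian and
finite dimensional it is Lazard's theorem.

\section{Consequences in characteristic zero}
\label{sec5}

In this section $\operatorname{char}k=0$, and $\fm$ denotes the kernel
of the counit. If $z$ is a linear form on a bialgebra that vanishes on
$k+\fm^2$, then $(\mathrm{id}\otimes z)\Delta$ and
$(z\otimes\mathrm{id})\Delta$ are derivations. The first lemma is well
known and is proved by Cartier's argument; compare
\cite[Section 3]{ZSL}.

\begin{lemma}
\label{lem5.1}
Let $A$ be a commutative bialgebra. Elements of $\fm$ that are linearly
independent modulo $\fm^2$ are algebraically independent. In
particular, if $A$ is connected graded as an algebra and
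$\fm=A_{\geq1}$, then $A$ is a polynomial ring on homogeneous
variables.
\end{lemma}

\begin{proof}
Given such elements $x_1,\dots,x_r$, choose linear forms $z_i$ that
vanish on $k+\fm^2$ and satisfy $z_i(x_j)=\delta_{ij}$. Let
$\partial_i=(\mathrm{id}\otimes z_i)\Delta$. For multi-indices with
$|\gamma|\geq|\beta|$, the Leibniz rule gives
$$\epsilon(\partial_1^{\beta_1}\cdots\partial_r^{\beta_r}x^\gamma)
=\beta!\,\delta_{\beta\gamma}.$$
Applying this to a nontrivial relation in which $x^\beta$ is a monomial
of least total degree gives a contradiction. In the graded case,
homogeneous lifts of a basis of $\fm/\fm^2$ generate $A$.
\end{proof}

\begin{theorem}
\label{thm5.2}
A Hopf algebra $H$ is connected if and only if its underlying algebra
has a connected filtration of type {\rm(P)}.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{thm4.2}. If $H$ is connected, then its
coradical filtration is a connected filtration, and the associated
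graded Hopf algebra is commutative (\cite[Theorem 11.2.5]{Sw},
\cite[Proposition 6.4]{Zh}). It is a polynomial ring by Lemma
\ref{lem5.1}.
\end{proof}

The next lemma uses Kapranov's commutator filtration \cite{Kap}.

\begin{lemma}
\label{lem5.3}
Let $H$ be a Hopf algebra that is connected graded as an algebra. Then
$\bigcap_r\fm^r=0$, and $H$ has a connected filtration of type
{\rm(P)}.
\end{lemma}

\begin{proof}
Let $\chi:H\to k$ be the projection to degree zero. As in
\cite[Lemma 2.1]{BGZ}, we transport the grading by the algebra
automorphism $(\chi\otimes\mathrm{id})\Delta$. We may thus assume that
$H=\bigoplus_{n\geq0}H(n)$ with $\fm=\bigoplus_{n\geq1}H(n)$. The first
assertion follows.

Call a chain of ideals $H=I_0\supset I_1\supset\cdots$ \emph{good} if
$I_iI_j\subset I_{i+j}$ and $[I_i,I_j]\subset I_{i+j+1}$ for all
$i,j\geq0$. Let $(I_j)$ be the intersection of all good chains. It is
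good, and its minimality gives three facts.
\begin{enumerate}
\item[(i)] Each $I_j$ is graded, since the largest graded subideals of
the $I_j$ form a good chain.
\item[(ii)] $I_j\subset\fm^{j+1}$ for $j\geq1$, since
$H\supset\fm^2\supset\fm^3\supset\cdots$ is good.
\item[(iii)] $\Delta(I_j)\subset\sum_{a+b=j}I_a\otimes I_b$. Indeed,
these sums form a good chain in $H\otimes H$, so their preimages under
$\Delta$ form a good chain in $H$.
\end{enumerate}
Hence $A=\bigoplus_jI_j/I_{j+1}$ is a commutative bialgebra. Put
$I_j=H$ for $j<0$, and define
$$F_d=\bigoplus_{n\geq0}\bigl(H(n)\cap I_{n-d}\bigr).$$
This is an exhaustive algebra filtration, and $F_0=k$ by (ii). Its
associated graded algebra is $A$, with the image of $H(n)\cap I_j$ in
$I_j/I_{j+1}$ placed in degree $n-j$. For this grading, the kernel of
the counit of $A$ is $A_{\geq1}$. Now apply Lemma \ref{lem5.1}.
\end{proof}

\begin{proposition}
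\label{prop5.4}
Let $H$ be a connected Hopf algebra of finite GK-dimension with
$\bigcap_r\fm^r=0$. Then there are Hopf subalgebras
$k=H_0\subset H_1\subset\cdots\subset H_d=H$ such that
$H_i=H_{i-1}[x_i;\delta_i]$, for some derivation $\delta_i$ of
$H_{i-1}$.
\end{proposition}

\begin{proof}
Assume that $H\neq k$. It suffices to write $H=H'[x;\delta]$ for a Hopf
subalgebra $H'$. Then $H'$ satisfies the same hypotheses and
$\GKdim H'\leq\GKdim H-1$ by \cite[Lemma 3.4]{KL}, so the process
terminates.

Let $Z\subset H^*$ be the space of linear forms that vanish on
$k+\fm^2$. It is nonzero, because $\fm\neq\fm^2$. It is finite
dimensional, by Lemma \ref{lem5.1} applied to the quotient of $H$ by
its commutator ideal. Let $k=C_0\subset C_1\subset\cdots$ be the
coradical filtration, and let $J_j\subset H^*$ be the annihilator of
$C_{j-1}$. Then $Z\subset J_1$ and $\bigcap_jJ_j=0$, and
$J_i*J_j\subset J_{i+j}$ for the convolution product. Choose
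$0\neq z\in Z\cap J_j$ with $j$ as large as possible. Put
$$\partial=(\mathrm{id}\otimes z)\Delta,\qquad
\theta=(z\otimes\mathrm{id})\Delta-\partial.$$

We claim that the derivation $\theta$ is zero. We have
$\theta(H)\subset\fm$. If $\theta\neq0$, let $r$ be maximal with
$\theta(H)\subset\fm^r$. Then $\theta(\fm^2)\subset\fm^{r+1}$. Choose
$\phi\in H^*$ that vanishes on $k+\fm^{r+1}$ but not on $\theta(H)$.
Then $\phi\circ\theta$ is a nonzero element of $Z$. It equals
$z*\phi-\phi*z$, which lies in $J_{j+1}$. This contradicts the choice
of $j$, and the claim follows.

By the claim,
$\Delta\partial=(\partial\otimes\mathrm{id})\Delta
=(\mathrm{id}\otimes\partial)\Delta$. So $H':=\ker\partial$ is a
subbialgebra. Being connected, it is a Hopf subalgebra. Since
$\partial(C_i)\subset C_{i-1}$, the derivation $\partial$ is locally
nilpotent.

By maximality of $j$, there is an $x\in C_j\cap\fm$ with $z(x)=1$. We
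have $\Delta(x)\in x\otimes1+1\otimes x+C_{j-1}\otimes C_{j-1}$ and
$z(C_{j-1})=0$, so $\partial(x)=1$. If $\partial^{s+1}(h)=0$, then
$\partial^s(h)\in H'$ and $h-\partial^s(h)x^s/s!$ is killed by
$\partial^s$. Thus $H=\sum_sH'x^s$, and applying powers of $\partial$
shows that the $x^s$ are independent over $H'$. Finally,
$\partial([x,h])=0$ for $h\in H'$. Hence $H=H'[x;\ad x]$.
\end{proof}

\begin{theorem}
\label{thm5.5}
Let $H$ be a Hopf algebra that is connected graded as an algebra. Then
$H$ is connected. If $\GKdim H<\infty$, then $H$ has a chain of Hopf
subalgebras as in Proposition {\rm\ref{prop5.4}}.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{lem5.3} and Theorem
\ref{thm4.2}. The second then follows from Lemma \ref{lem5.3} and
Proposition \ref{prop5.4}.
\end{proof}

\section{Examples}
\label{sec6}

The first example is a Drinfeld twist. It shows that \eqref{E0} is a
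real restriction, even for a simple Lie algebra. The other two show
that hypotheses in our theorems are needed.

\begin{example}
\label{ex6.1}
Let $\operatorname{char}k=0$ and $\fg=sl_3$, and put $u=E_{12}$ and
$v=E_{13}$. These elements commute, and $\ad(u\otimes v)$ is a locally
nilpotent derivation of $U(\fg)^{\otimes2}$. Composing the usual
coproduct with its exponential gives a bialgebra structure on $U(\fg)$
with
$$\Delta(x)=\sum_{r\geq0}\frac1{r!}\bigl((\ad u)^r(x)\otimes v^r
+u^r\otimes(\ad v)^r(x)\bigr)\qquad(x\in\fg).$$
Give $E_{12},E_{13}$ degree $1$, give $E_{21},E_{31}$ degree $3$, and
give the block diagonal matrices degree $2$. The resulting connected
filtration is preserved by $\Delta$, so this is a connected Hopf
algebra. The coproduct of $E_{21}$ contains the term $-u\otimes v^2$,
so it is not of the form \eqref{E0}.
\end{example}

\begin{example}
\label{ex6.2}
The coordinate ring $k[a,b,c,d]/(ad-bc-1)$ of $SL_2$ is a Hopf algebra
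that is not connected. Its degree filtration is connected, with
associated graded ring $k[a,b,c,d]/(ad-bc)$. All tensor powers of this
ring are commutative noetherian domains. So finite global dimension
cannot be omitted from (N), and in (P) the polynomial ring cannot be
replaced by an arbitrary commutative domain.
\end{example}

\begin{example}
\label{ex6.3}
Let $\operatorname{char}k=p>0$. The connected graded algebra
$k[t]/(t^p)$ is a connected Hopf algebra when $t$ is primitive. It is
the group algebra of $\Z/p\Z$, which is not connected, when $1+t$ is
grouplike. So Theorems \ref{thm0.2} and \ref{thm0.3} require
characteristic zero, although Theorem \ref{thm0.1} does not.
\end{example}

\end{document}
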